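\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ga}{\Gamma_{\mathrm{add}}}
\newcommand{\Gx}{\Gamma_{\mathrm{XOS}}}

\begin{document}
\title{The Welfare Cost of Autobidding under Posted Item Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Welfare guarantees for posted prices are usually proved for buyers who maximize value minus payment. Many buyers in online markets are instead automated agents that maximize value, subject to a budget and to paying no more than their purchase is worth. For such buyers the best known static item prices lose a factor of $4$ rather than the classical $2$, and no multiple of the usual balanced prices does better. We show that neither $2$ nor $4$ is the right answer. For additive value maximizers without budgets, the optimal competitive ratio of static item prices is exactly $1+\sum_{k\ge1}k!/k^k=2.8798\ldots$. The lower bound holds for randomized prices, a known arrival order and any tie-breaking. The matching prices balance each item's price against the upper tail of its value. For XOS value maximizers with arbitrary budgets, the same method gives the ratio $3.1461\ldots$, the root of $\Gamma-\ln\Gamma=2$ above $1$. Finally, when XOS buyers have arbitrary random budgets and arbitrary random sensitivities to price, we improve the ratio from $4$ to less than $3.65$.
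\end{abstract}

\section{Introduction}

Posted prices are among the simplest ways to sell goods, and their welfare is by now well understood. If buyers with independent XOS valuations arrive one at a time, static item prices secure half of the optimal expected welfare, and nothing more is possible \citep{FGL}. This theory takes buyers to be quasi-linear. Such a buyer keeps whatever surplus she obtains, so welfare is revenue plus utility, and the two can be bounded separately and added.

A buyer who only wants as much value as she can justify paying for behaves differently. Surplus is of no use to her, and she will spend it on goods that she barely wants. How much welfare does this cost a seller who posts item prices, and how should the prices change in response?

\paragraph{Application: Automated Bidding.}
Advertisers commonly hand their purchasing to \emph{autobidders}. The advertiser states a budget and a target return on spend, and the software collects as much value as it can within these limits \citep{ABM}. Autobidders share markets with conventional buyers, and a platform may not know which kind it is facing. Static, anonymous item prices are attractive here because they ask nothing of a buyer except that she pick a bundle.

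\paragraph{A Model of Autobidders.}
We use the model of \citet{KR}. Buyers arrive in an arbitrary order with types drawn independently from known distributions. A type consists of a valuation, a budget and a price sensitivity $\sigma\in[0,1]$. The buyer maximizes value minus $\sigma$ times payment, and her payment may exceed neither her value nor her budget. She is a \emph{value maximizer} if $\sigma=0$. The objective is liquid welfare, which is ordinary welfare when there are no budgets.

The best known competitive ratio for XOS buyers is $4$. It was obtained by \citet{FLP} for utility maximizers with budgets, by \citet{DMZ} for value maximizers, and by \citet{KR} for the full model. All three price an item at half of its expected contribution to the optimum. \citet{KR} further show that no other fraction of this expectation beats $4$, already for value maximizers without budgets. For arbitrary item prices, this leaves the optimal ratio anywhere between $2$ and $4$.

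\paragraph{Value Maximizers can Substantially Reduce Welfare.}
With a single item, a value maximizer buys when her value covers the price, just as a quasi-linear buyer does. With many items we show that the factor $2$ is lost, even for additive valuations.

\medskip\noindent\textbf{Theorem} (informal). For additive value maximizers without budgets, no static item prices have competitive ratio below
\[
\Ga:=1+\sum_{k\ge1}\frac{k!}{k^k}=2.8798\ldots.
\]

In our instance every buyer wants one item and has negligible value for many others. Whenever she gets a bargain, she spends the difference on items that later buyers would have valued. Low prices create more of these bargains and make the damage cheaper, while high prices exclude buyers. We choose the value distribution so that no price escapes both effects.

\paragraph{Prices that Attain the Optimal Ratio.}
For value maximizers we can use only a weighted average of the revenue and of the value still on offer, and not their sum. We therefore set each price to a common multiple of the value that lies \emph{above} that price, and choose the multiple at the end. We call these prices \emph{tail-balanced}. The difficulty is that one multiple has to serve all items, whose distributions may be unrelated. We overcome it with an inequality that bounds an item's share of the optimum by a fixed average of its guarantees over the possible multiples (Lemma~\ref{lem:average}).

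\medskip\noindent\textbf{Theorem} (informal). For additive value maximizers without budgets, tail-balanced prices have competitive ratio $\Ga$, and are therefore optimal.

\paragraph{Combinatorial Values, Budgets and Mixed Objectives.}
The method also breaks the factor $4$ in the full model. Let $\Gx=3.1461\ldots$ be the root above $1$ of $\Gamma-\ln\Gamma=2$.

\medskip\noindent\textbf{Theorem} (informal). For XOS buyers with arbitrary budgets, static item prices achieve ratio $\Gx$ if all buyers are value maximizers, and ratio $547/150<3.65$ for arbitrary price sensitivities.

\medskip
The second bound covers utility maximizers with budgets, and so improves on \citet{FLP} as well. We also show that $\Gx$ cannot be improved by any symmetric rule that sees only the distribution of each item's contribution to the optimum.

Our answer is exact for additive value maximizers. For XOS value maximizers we place the optimal ratio in $[\Ga,\Gx]$, and for the full model in $[\Ga,547/150]$. We do not close these two intervals. Nor do we prove a lower bound above $2$ for markets in which every buyer has $\sigma=1$.

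\subsection{Additional Related Work}

\paragraph{Prophet Inequalities and Balanced Prices.}
The factor $2$ for one item is due to \citet{KS}, and \citet{SC} attained it with a single threshold. Balanced prices were developed by \citet{KW}, \citet{FGL} and \citet{DFKL}. Our XOS analysis uses the comparison of \citet{FGL}, in which a buyer considers the available part of her bundle in an optimum with resampled opponents. Prices that depend on more than an expected contribution also appear in \citet{DKLRS}, who balance the probability of sale. \citet{Huang} proves lower bounds for quasi-linear buyers using many layers of items of equal total value, so that the boundary layers become negligible. Our example is layered in the same way, although the source of the loss is different.

\paragraph{Autobidding and Liquid Welfare.}
Liquid welfare was introduced by \citet{DPL}, and price sensitivities between $0$ and $1$ were studied by \citet{BDMMZ}. Combining a revenue bound with a deviation bound is standard in this area. \citet{KR} systematize it for posted prices, and our Lemma~\ref{lem:items} refines their comparison, including their device of treating a buyer whose value reaches her budget as a value maximizer. \citet{DMZ} also study a single item when the return-on-spend constraint binds only in expectation, and show that an anonymous price then falls short of one half. We impose the constraint on each purchase, so our loss comes entirely from interaction between items. The number $\Gx$ has appeared before in the analysis of uniform-price auctions \citep{KMST}.

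\section{Preliminaries}

\subsection{The Basic Setting}

We first describe additive value maximizers. Section~\ref{sec:extensions} gives the general model.

\subsubsection{The Allocation Problem}
A seller has a finite set $M$ of items. There are $n$ buyers, and buyer $i$ has value $v_i(S)=\sum_{j\in S}v_{ij}$ for $S\subseteq M$, where $v_{ij}\ge0$. Valuations are independent across buyers and drawn from known distributions. One buyer's values for different items may be correlated. We write $\OPT$ for the expected optimal welfare and assume that it is finite.

\subsubsection{Posted Prices}
The seller posts prices $p_j\in[0,\infty]$ before anyone arrives, and we write $p(S)=\sum_{j\in S}p_j$. Buyers arrive in a fixed order, by which we index them. Buyer $i$ sees the set $R_i$ of unsold items and buys a set $S\subseteq R_i$ that maximizes $v_i(S)$ subject to the \emph{return-on-spend constraint} $p(S)\le v_i(S)$. Ties may be broken in any way that does not depend on the types of later buyers. In particular, $R_i$ is independent of the types of buyers $i,\dots,n$.

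Let $W(p)$ be the expected welfare. Prices have \emph{competitive ratio} $\Gamma$ if $W(p)\ge\OPT/\Gamma$ for every order and tie-breaking rule. We will use the following observation several times:
\begin{equation}\label{eq:take}
\text{an additive value maximizer buys every available item $j$ with $v_{ij}>0$ and $v_{ij}\ge p_j$.}
\end{equation}
Indeed, adding such an item preserves the constraint and raises her value.

Both of our constants come from the increasing bijection $h(r)=r-\ln(1+r)$ of $[0,\infty)$. By definition $h(\Gx-1)=1$. Substituting $1+r=e^t$ gives
\begin{equation}\label{eq:series}
\int_0^\infty\frac{dr}{(1+h(r))^2}
=\int_0^\infty\frac{e^{-t}\,dt}{(1-te^{-t})^2}
=\sum_{k\ge1}k\int_0^\infty t^{k-1}e^{-kt}\,dt=\Ga-1 .
\end{equation}

\subsection{Extensions}\label{sec:extensions}

\paragraph{Budgets and Price Sensitivity.}
In the general model, buyer $i$ has a type $(v_i,B_i,\sigma_i)$ with $B_i\in(0,\infty]$ and $\sigma_i\in[0,1]$. Types are independent across buyers. She maximizes $v_i(S)-\sigma_ip(S)$ subject to $p(S)\le\hat v_i(S)$, where $\hat v_i(S)=\min\{v_i(S),B_i\}$ is her \emph{liquid value}. Both $W(p)$ and $\OPT$ are then measured in liquid values.

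\paragraph{XOS Valuations.}
A valuation is XOS if it is a maximum of nonnegative additive functions. For each set $X$ there are then \emph{supporting values} $z_j\ge0$, $j\in X$, with
\[
z(X)=\hat v_i(X)\qquad\text{and}\qquad z(T)\le\hat v_i(T)\quad\text{for all }T\subseteq X .
\]
To obtain them, take an additive function that attains $v_i(X)$ and scale it down, if necessary, so that its total on $X$ is at most $B_i$. For each type profile we fix an optimal allocation and supporting values for its bundles. The \emph{contribution} $Z_j$ of item $j$ is its supporting value, or $0$ if it is unallocated. Thus $\OPT=\sum_j\E[Z_j]$.

\section{Welfare Loss and Value Maximization}\label{sec:lower}

We begin with the lower bound.

\begin{theorem}\label{thm:lower}
For every $\Gamma<\Ga$ there is an instance with additive value maximizers, no budgets and a fixed arrival order, in which $W(p)<\OPT/\Gamma$ for every price vector $p$ and every tie-breaking rule.
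\end{theorem}

The order does not depend on the prices, so neither knowing it nor randomizing the prices can help. The instance uses the following numbers. For $\eta>0$ and $k\ge1$, let
\[
u_k=1+\frac1{k\eta},\qquad G_0=1,\qquad G_1=1+\eta,\qquad G_k=G_{k-1}+\frac{\eta}{u_k}\quad(k\ge2),
\]
and let $V=u_1$. They satisfy
\begin{equation}\label{eq:equal}
\sum_{i=1}^k u_i\,(G_i-G_{i-1})=1+k\eta=\frac1{1-1/u_k}.
\end{equation}
Moreover $1/u_k=h'(k\eta)$. Hence $G_k-1-h(k\eta)\to0$ as $\eta\to0$, uniformly while $k\eta$ stays bounded.

\begin{example}\label{ex:layers}
Fix integers $N\ge1$ and $L\ge2$. The items form $L$ layers. Layer $\ell$ has $L^\ell$ items, each of \emph{weight} $w_j=L^{-\ell}$, so every layer has weight $1$.

Each item $j$ has $N+1$ buyers, its \emph{owners}. The \emph{sure owner} is always present and values $j$ at $w_j$. For $k=1,\dots,N$, owner $k$ is present independently with probability $1-G_{k-1}/G_k$, and then values $j$ at $u_kw_j$. A present owner also values each item $j'$ of every later layer at $\delta w_{j'}$, where $\delta=L^{-L-2}$. All other values are zero, and an absent owner has the zero valuation.

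The items take turns, layer by layer. In the turn of an item, its sure owner arrives first, followed by owners $N,N-1,\dots,1$.
\end{example}

\begin{proposition}\label{prop:low}
In Example~\ref{ex:layers}, $W(p)\le L+V^2+2V+2$ for all prices and tie-breaking rules.
\end{proposition}

The proof is in Appendix~\ref{app:low}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give each item to its highest present owner. This is owner $k$ with probability $1/G_{k-1}-1/G_k$, so
\[
\frac{\OPT}{L}\ \ge\ \sum_{k=1}^N\frac{u_k(G_k-G_{k-1})}{G_kG_{k-1}}\ =\ 1+\sum_{k=2}^N\frac{\eta}{G_kG_{k-1}} .
\]
With $N\eta=r$ fixed and $\eta\to0$, the right side tends to $1+\int_0^r(1+h(s))^{-2}ds$. By \eqref{eq:series} we can choose $r$, and then $\eta$, so that it exceeds $\Gamma$. Now let $L\to\infty$ and apply Proposition~\ref{prop:low}.
\end{proof}

\paragraph{Discussion.}
Suppose that every item costs $p>1$ per unit of weight. An owner who buys her item at unit value $X$ is left with slack $X-p$ per unit, which lets her remove $(X-p)/p$ units from later layers. So a surviving unit produces value $X$, but uses up $1+(X-p)/p$ units in total. Identity \eqref{eq:equal} ensures that, in expectation, the value produced never exceeds the weight used up, whatever $p$ is. The welfare is thus at most about $1$ per layer.

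The seller could try to generate slack at low prices and absorb it at high prices. This fails because an owner can shop in all later layers. The lowest price at which a substantial weight remains can only rise over time, and the seller's gains from such increases telescope.

\section{Welfare Guarantees via Tail-Balanced Prices}\label{sec:tail}

We now construct prices that match Theorem~\ref{thm:lower}. We work with an abstract notion of tail, so that the same lemma will serve for XOS buyers.

A \emph{tail} is a non-increasing, left-continuous function $\mu:(0,\infty)\to[0,\infty]$ that is integrable on $(t_0,\infty)$ for some $t_0$. For $p,y>0$ put
\[
C(p)=p\,\mu(p)+\int_p^\infty\mu(t)\,dt,\qquad I(y)=\int_0^\infty\min\{y,\mu(t)\}\,dt .
\]
For example, if $\mu(t)=\Pr[Z\ge t]$, then $C(p)=\E[Z\one\{Z\ge p\}]$ and $I(1)=\E[Z]$. In general $I$ is finite, and $C$ is non-increasing, left-continuous and finite for large $p$.

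\begin{definition}
For $s>0$, the \emph{tail-balanced price} and its \emph{guarantee} are
\[
P(s)=\max\{p>0: sp\le C(p)\},\qquad g(s)=\frac{s}{1+s}\,P(s).
\]
If $\mu\equiv0$, we set $P(s)=g(s)=0$.
\end{definition}

The properties of $C$ above ensure that the maximum exists. With $\theta=s/(1+s)$, the price $p=P(s)$ satisfies, when $\mu\not\equiv0$,
\begin{equation}\label{eq:balance}
\theta p=g(s)\qquad\text{and}\qquad(1-\theta)\,C(p)\ge g(s).
\end{equation}
The next lemma is the main step. Its averaging weights do not depend on $\mu$, so it can be summed over items with different distributions.

\begin{lemma}\label{lem:average}
For every tail and every $r>0$,
\[
I(h(r))\ \le\ (1+r)\cdot\frac1r\int_0^r g(s)\,ds .
\]
\end{lemma}

\begin{proof}
Assume $\mu\not\equiv0$. Put $Y=h(r)$ and $T(s)=sP(s)>0$. The function $T$ is bounded on $(0,r]$: if $C(p_1)<\infty$, then $T(s)\le\max\{rp_1,C(p_1)\}$. Let $a(y)$ be the length of the interval $\{t:\mu(t)>y\}$, so that $I(y)=\int_0^y a$. We claim that
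\begin{equation}\label{eq:slope}
I(y)>T(s)\quad\Longrightarrow\quad s\,a(y)<I(y).
\end{equation}
Suppose $a(y)>P(s)$. Every $p\in(P(s),a(y))$ has $\mu(p)>y$, and therefore $sp>C(p)\ge I(y)$. Letting $p\downarrow P(s)$ gives $T(s)\ge I(y)$. So the premise of \eqref{eq:slope} forces $a(y)\le P(s)$, and then $sa(y)\le T(s)<I(y)$.

The function $I$ is absolutely continuous and non-decreasing, with $I(0)=0$ and derivative $a$. Hence
\[
\max\Big\{0,\ln\frac{I(Y)}{T(s)}\Big\}=\int_0^Y\frac{a(y)}{I(y)}\,\one\{I(y)>T(s)\}\,dy .
\]
Integrate over $s\in(0,r)$. For each $y$ with $a(y)>0$, by \eqref{eq:slope} the indicator is nonzero on a set of $s$ of measure at most $I(y)/a(y)$. We obtain
\[
r\ln I(Y)-\int_0^r\ln T(s)\,ds\ \le\ Y=h(r).
\]
Now $T(s)=(1+s)g(s)$ and $\int_0^r\ln(1+s)\,ds=r\ln(1+r)-h(r)$. The terms $h(r)$ cancel, leaving
\[
\ln I(Y)\le\ln(1+r)+\frac1r\int_0^r\ln g(s)\,ds .
\]
Jensen's inequality completes the proof.
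\end{proof}

\subsection{Application: Optimal Prices for Additive Buyers}

For additive buyers we take the tail of item $j$ to be the \emph{odds} that some buyer reaches a given value:
\[
\mu_j(t)=\frac{\Pr[\max_iv_{ij}\ge t]}{\Pr[\max_iv_{ij}<t]} .
\]
This is $\infty$ when the denominator vanishes. It is a tail because $\OPT<\infty$. We write $C_j,I_j,P_j,g_j$ for the associated functions.

\begin{theorem}\label{thm:additive}
For additive value maximizers without budgets, there is an $s>0$ such that the prices $p_j=P_j(s)$ have competitive ratio $\Ga$.
\end{theorem}

\begin{proof}
We first show that $W(p)\ge\sum_jg_j(s)$ for every $s$. Let $\theta=s/(1+s)$, and let $x_j$ be the probability that $j$ is never sold. Welfare is at least revenue, by the return-on-spend constraint. It also includes the value of every purchase described in \eqref{eq:take}. Averaging these two bounds gives
\begin{equation}\label{eq:add}
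W(p)\ \ge\ \sum_j\Big(\theta p_j(1-x_j)+(1-\theta)\sum_i\Pr[j\in R_i]\,\E[v_{ij}\one\{v_{ij}\ge p_j\}]\Big).
\end{equation}
Fix $j$. If $\mu_j\equiv0$ or $x_j=0$, its term is at least $g_j(s)$. Otherwise $p_j>0$. Take $t\ge p_j$ and put $c_k=\Pr[v_{kj}<t]$. By \eqref{eq:take}, item $j$ stays unsold only if $j\in R_i$ and $v_{kj}<t$ for all $k\ge i$. By independence, $0<x_j\le\Pr[j\in R_i]\prod_{k\ge i}c_k$. Therefore
\[
\sum_i\Pr[j\in R_i]\Pr[v_{ij}\ge t]\ \ge\ x_j\sum_i\frac{1-c_i}{\prod_{k\ge i}c_k}\ =\ x_j\Big(\frac1{\prod_kc_k}-1\Big)\ =\ x_j\,\mu_j(t).
\]
Since $\E[v\one\{v\ge p\}]=p\Pr[v\ge p]+\int_p^\infty\Pr[v\ge t]\,dt$, the inner sum in \eqref{eq:add} is at least $x_jC_j(p_j)$. By \eqref{eq:balance}, the term of $j$ is at least $g_j(s)$.

It remains to choose $s$. Let $Y$ have density $2(1+y)^{-3}$ on $(0,\infty)$, so that $\Pr[Y>y]=(1+y)^{-2}$. Then $\E[\min\{Y,m\}]=m/(1+m)$ for every $m\in[0,\infty]$, with value $1$ at $m=\infty$. Hence
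\[
\E[\max_iv_{ij}]=\int_0^\infty\frac{\mu_j(t)}{1+\mu_j(t)}\,dt=\E[I_j(Y)] .
\]
Put $\rho=h^{-1}(Y)$. Applying Lemma~\ref{lem:average} to every item,
\[
\OPT\ \le\ \E\Big[(1+\rho)\cdot\frac1\rho\int_0^\rho\sum_jg_j(s)\,ds\Big].
\]
The right side is a weighted average of $\sum_jg_j(s)$ over $s$, multiplied by $\E[1+\rho]$. Since $\Pr[\rho>r]=(1+h(r))^{-2}$, equation \eqref{eq:series} gives $\E[1+\rho]=\Ga$. Thus some $s$ has $\sum_jg_j(s)\ge\OPT/\Ga$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:additive} together show that the optimal ratio in the basic setting is exactly $\Ga$.

\section{Beyond Additive Buyers}\label{sec:xos}

An XOS buyer may pass over an item that she could afford and take a substitute, so \eqref{eq:take} is no longer available. We use the contributions $Z_j$ instead. The following bound is proved in Appendix~\ref{app:xos}.

\begin{lemma}\label{lem:items}
Consider XOS buyers with arbitrary budgets. For all finite prices and all $\theta\in(0,1)$,
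\[
W(p)\ \ge\ \sum_j\min\big\{\theta p_j,\ \E[\varphi_\theta(Z_j,p_j)]\big\},
\]
where $\varphi_\theta(z,p)=\min\{(1-\theta)z,\,(z-p)^+\}$. If all buyers are value maximizers, the same bound holds with $\varphi_\theta(z,p)=(1-\theta)\,z\,\one\{z\ge p\}$.
\end{lemma}

\begin{theorem}\label{thm:xos}
For XOS value maximizers with arbitrary budgets, there are static item prices with competitive ratio $\Gx$.
\end{theorem}

\begin{proof}
Use the tails $\mu_j(t)=\Pr[Z_j\ge t]$. By Lemma~\ref{lem:items} with $\theta=s/(1+s)$ and by \eqref{eq:balance}, the prices $P_j(s)$ obtain at least $\sum_jg_j(s)$. Let $r=\Gx-1$, so that $h(r)=1$. Lemma~\ref{lem:average} gives
\[
\OPT=\sum_jI_j(1)\ \le\ \Gx\cdot\frac1r\int_0^r\sum_jg_j(s)\,ds .
\]
Some $s\in(0,r]$ therefore attains the bound.
\end{proof}

It is natural to ask whether the same information could be used better. Call a pricing rule \emph{contribution-based} if it sees only the list of distributions of the $Z_j$, for an optimal allocation and supporting values supplied to it, and gives equal prices to items with equal distributions. The half-price rule and the rule of Theorem~\ref{thm:xos} are both of this kind.

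\begin{proposition}\label{prop:limit}
No contribution-based rule has competitive ratio below $\Gx$ for XOS value maximizers, even without budgets.
\end{proposition}

The proof is in Appendix~\ref{app:limit}. Unlike Theorem~\ref{thm:lower}, it uses adversarial tie-breaking.

\subsection{Extension: Mixed Objectives}

We finally allow arbitrary price sensitivities. For $\theta\in(0,1)$, let $p_j^\theta$ be the solution of
\begin{equation}\label{eq:mixed}
\theta p=\E\big[\min\{(1-\theta)Z_j,\ (Z_j-p)^+\}\big].
\end{equation}
It exists and is unique, since the right side is nonnegative, continuous and non-increasing in $p$. Lemma~\ref{lem:items} gives $W(p^\theta)\ge\theta\sum_jp_j^\theta$. Two values of $\theta$ are enough to beat $4$.

\begin{theorem}\label{thm:mixed}
For XOS buyers with arbitrary budgets and price sensitivities, one of the price vectors $p^{3/5}$ and $p^{1/3}$ has competitive ratio $547/150<3.65$.
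\end{theorem}

The proof is in Appendix~\ref{app:xos}.

\appendix

\section{Low Welfare at All Prices}\label{app:low}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Fix the prices and the tie-breaking rule. In this proof $p_j$ denotes the \emph{unit price} of $j$, that is, its price divided by $w_j$. We write $w(\cdot)$ for total weight and $j_0$ for the first item.

\paragraph{What the owners buy.}
The first buyer is the sure owner of $j_0$. By \eqref{eq:take}, she buys every item in layers $2,\dots,L$ whose unit price is at most $\delta$. From then on, any available item other than an owner's own costs at least her value for it. So a later owner can buy her own item only if her value covers its price. Conversely, if she is present and her item is available at such a price, she buys it. This is because her value for all other items together is at most $\delta L<L^{-L}$.

Let $U$ be the set of items other than $j_0$ that are unsold when their turn begins. It follows that each $j\in U$ goes to the first present owner whose unit value is at least $p_j$, if there is one. (An absent owner could take $j$ only at price zero, and then the sure owner takes it first.) Let $X_j$ be that owner's unit value, or $0$ if there is none, and let $d_j=(X_j-p_j)^+$. Item $j_0$ contributes at most $V$ to welfare, and all purchases by non-owners contribute at most $\delta L\le1$. The realized welfare is therefore at most
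\begin{equation}\label{eq:real}
1+V+\sum_{j\in U}w_jX_j .
\end{equation}

\paragraph{A single turn.}
Put $\bar p_j=\max\{1,p_j\}$ and $Y_j=X_j-d_j/\bar p_j$. We claim that $\E[Y_j\mid j\in U]\le1$. If $p_j\le1$, then $X_j=1$, and if $p_j>V$, then $X_j=0$. In both cases the claim holds.

Otherwise let $k\le N$ be the largest index with $u_k\ge p_j$. The presence of the owners of $j$ is independent of the event $j\in U$. Owner $i\le k$ buys with probability $(G_i-G_{i-1})/G_k$, and no owner buys with probability $1/G_k$. When an owner buys, $Y_j=1+(1-1/p_j)X_j$. By \eqref{eq:equal} and $p_j\le u_k$,
\[
\E[Y_j\mid j\in U]=1-\frac1{G_k}+\frac1{G_k}\cdot\frac{1-1/p_j}{1-1/u_k}\le1 .
\]
Consequently
\begin{equation}\label{eq:turn}
\E\Big[\sum_{j\in U}w_jY_j\Big]\le\E[w(U)].
\end{equation}

\paragraph{Where the slack goes.}
The remaining estimates hold for every realization. For $\ell=0,\dots,L$, consider the moment at which the turns of layers $1,\dots,\ell$ are over. Let $\pi_\ell$ be the least $\pi\ge1$ such that the unsold items of layers after $\ell$ with unit price at most $\pi$ weigh at least $V/L$. Set $\pi_\ell=\infty$ if there is no such $\pi$. The set of unsold later items only shrinks, so $1\le\pi_0\le\pi_1\le\dots\le\pi_L$. Let $U_\ell$ be the part of $U$ in layer $\ell$, and let $S_\ell=\sum_{j\in U_\ell}w_jd_j\le V$.

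By the minimality of $\pi_{\ell-1}$, the items of $U_\ell$ with $\bar p_j<\pi_{\ell-1}$ weigh less than $V/L$. Each has $d_j/\bar p_j\le V$. Hence
\begin{equation}\label{eq:made}
\sum_{j\in U_\ell}\frac{w_jd_j}{\bar p_j}\le\frac{S_\ell}{\pi_{\ell-1}}+\frac{V^2}{L}.
\end{equation}

Suppose $\pi_\ell<\infty$, and consider an owner who buys $j\in U_\ell$. The items that define $\pi_\ell$ are available to her. Together they weigh at least $V/L\ge w_jd_j/\pi_\ell$, and each weighs at most $w_j/L$. So they contain a set $T$ with
\[
\frac{w_jd_j}{\pi_\ell}-\frac{w_j}{L}\ \le\ w(T)\ \le\ \frac{w_jd_j}{\pi_\ell}.
\]
This set costs at most $w_jd_j$, so $\{j\}\cup T$ satisfies her constraint. Her chosen bundle contains $j$ and is worth at least as much. It therefore contains weight at least $w(T)$ from later layers.

Summing over $U_\ell$, the owners of layer $\ell$ buy weight at least $S_\ell/\pi_\ell-1/L$ from later layers. This is trivially true when $\pi_\ell=\infty$ as well. Items bought in this way are sold before their turns, so they lie outside $U$. Thus
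\begin{equation}\label{eq:spent}
\sum_{\ell=1}^L\frac{S_\ell}{\pi_\ell}\le L-w(U)+1 .
\end{equation}

\paragraph{Summing up.}
Since the $\pi_\ell$ are non-decreasing and at least $1$,
\[
\sum_{\ell=1}^LS_\ell\Big(\frac1{\pi_{\ell-1}}-\frac1{\pi_\ell}\Big)\le V .
\]
Together with \eqref{eq:made} and \eqref{eq:spent}, this gives
\[
\sum_{j\in U}\frac{w_jd_j}{\bar p_j}\le L-w(U)+1+V+V^2 .
\]
Take expectations and add \eqref{eq:turn} to get $\E[\sum_{j\in U}w_jX_j]\le L+1+V+V^2$. The proposition follows from \eqref{eq:real}.
\end{proof}

\section{Missing Proofs for XOS Buyers}\label{app:xos}

\subsection{Proof of Lemma~\ref{lem:items}}

\begin{proof}
Following \citet{FGL}, we draw an independent copy of the type profile. Let $X_i$ be the bundle of buyer $i$ in the fixed optimal allocation, for the profile consisting of her real type and the copied types of the others. Let $z_{ij}$, $j\in X_i$, be its supporting values. Define
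\[
D=\{j\in X_i\cap R_i: z_{ij}\ge p_j\},\qquad z(D)=\sum_{j\in D}z_{ij}.
\]
Then $p(D)\le z(D)\le\hat v_i(D)$, so buyer $i$ is allowed to buy $D$. Let $S$ be the set that she does buy, and put $\Lambda=\hat v_i(S)\ge p(S)$. We claim that
\begin{equation}\label{eq:buyer}
\Lambda\ \ge\ \theta\,p(S)+\sum_{j\in X_i\cap R_i}\varphi_\theta(z_{ij},p_j).
\end{equation}
For both versions of $\varphi_\theta$, only items of $D$ contribute to the sum.

A value maximizer has $v_i(S)\ge v_i(D)$, and hence $\Lambda\ge z(D)$. Averaging this with $\Lambda\ge p(S)$ proves \eqref{eq:buyer} for $\varphi_\theta(z,p)=(1-\theta)z\one\{z\ge p\}$.

For a general buyer, there is a $\sigma\in[0,1]$ with
\begin{equation}\label{eq:sigma}
\Lambda\ \ge\ z(D)-\sigma p(D)+\sigma p(S).
\end{equation}
Indeed, if $v_i(S)\ge B_i$, then $\Lambda=B_i\ge z(D)$ and we take $\sigma=0$. Otherwise $\Lambda=v_i(S)$, and the optimality of $S$ gives \eqref{eq:sigma} with $\sigma=\sigma_i$.

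If $\sigma\ge\theta$, then \eqref{eq:sigma} gives $\Lambda\ge\theta p(S)+z(D)-p(D)$. If $\sigma<\theta$, then \eqref{eq:sigma} and $p(D)\le z(D)$ give $\Lambda\ge(1-\sigma)z(D)+\sigma p(S)$. Combine this, with weight $(1-\theta)/(1-\sigma)$, with $\Lambda\ge p(S)$. The result is $\Lambda\ge(1-\theta)z(D)+\theta p(S)$. In either case \eqref{eq:buyer} holds for $\varphi_\theta(z,p)=\min\{(1-\theta)z,(z-p)^+\}$.

Let $x_j$ be the probability that $j$ is never sold, so that $\Pr[j\in R_i]\ge x_j$. The set $R_i$ is independent of $X_i$ and its supporting values. The profile defining $X_i$ has the prior distribution, so
\[
\sum_i\E\big[\one\{j\in X_i\}\varphi_\theta(z_{ij},p_j)\big]=\E[\varphi_\theta(Z_j,p_j)].
\]
Taking expectations in \eqref{eq:buyer} and summing over buyers yields
\[
W(p)\ \ge\ \sum_j\Big((1-x_j)\,\theta p_j+x_j\,\E[\varphi_\theta(Z_j,p_j)]\Big).
\]
Each term is at least the minimum in the statement.
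\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}

\begin{proof}
Fix an item and write $Z=Z_j$, $P=p_j^{3/5}$ and $Q=p_j^{1/3}$. We will show that
\begin{equation}\label{eq:two}
\E[Z]\le\tfrac85P+\tfrac{49}{150}Q .
\end{equation}
We may assume $\E[Z]>0$, and then $P,Q>0$. Let $f(z)=\min\{\frac25z,(z-P)^+\}$. By \eqref{eq:mixed}, $\E[f(Z)]=\frac35P$. Since $\min\{\frac23z,(z-Q)^+\}\ge\frac23(z-Q)^+$, equation \eqref{eq:mixed} also gives $\E[(Z-Q)^+]\le\frac12Q$.

Put $R=\max\{Q,\frac53P\}$. For every $z\ge0$,
\begin{equation}\label{eq:point}
z\ \le\ P+\frac52\Big(1-\frac PR\Big)f(z)+\frac PR\,(z-R)^+ .
\end{equation}
For $z\le\frac53P$, this holds because $f(z)=(z-P)^+$ and its coefficient is at least $1$. For $z\ge\frac53P$ we have $f(z)=\frac25z$, and \eqref{eq:point} reduces to $z\le R+(z-R)^+$. Taking expectations and using $R\ge Q$,
\[
\E[Z]\le P+\frac32P\Big(1-\frac PR\Big)+\frac{PQ}{2R}.
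\]
If $R=\frac53P$, the right side is $\frac85P+\frac3{10}Q$, and \eqref{eq:two} follows. If $R=Q$, it is $3P-\frac{3P^2}{2Q}$. Then \eqref{eq:two} follows from
\[
\frac{3P^2}{2Q}+\frac{49}{150}Q\ \ge\ 2\sqrt{\frac32\cdot\frac{49}{150}}\;P=\frac75P .
\]

Let $W_1=\frac35\sum_jp_j^{3/5}$ and $W_2=\frac13\sum_jp_j^{1/3}$. By Lemma~\ref{lem:items}, the two price vectors guarantee $W_1$ and $W_2$ respectively. Summing \eqref{eq:two} over items gives
\[
\OPT\le\tfrac83W_1+\tfrac{49}{50}W_2\le\tfrac{547}{150}\max\{W_1,W_2\}.\qedhere
\]
\end{proof}

\section{The Limit of Contribution-Based Prices}\label{app:limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Take $u_k$, $G_k$ and $V$ from Section~\ref{sec:lower}, with $\eta<1$. Let $N$ be the largest index with $G_N\le2$. Let the random variable $A$ equal $u_k$ with probability $G_k-G_{k-1}$ for $k=1,\dots,N$, and $0$ otherwise. By \eqref{eq:equal}, $\E[A]=1+N\eta$, which tends to $\Gx$ as $\eta\to0$.

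For $0\le p\le V$, let $c=\E[A\one\{A\ge p\}]$ and $q=p/(p+c)$. If $k\le N$ is the largest index with $u_k\ge p$, then $c=1+k\eta\ge1$. By \eqref{eq:equal},
\[
qc=\frac{pc}{p+c}\le\frac{u_kc}{u_k+c}=1 .
\]

There are $n$ buyers, each associated with her own block of $b$ items. Buyer $i$ draws an independent copy $A_i$ of $A$. Her valuation is $v_i(S)=A_i\min\{b,|S\cap M_i|\}$, where the set $M_i$ contains her block and is specified below. These valuations are XOS. Whatever the sets $M_i$ are, it is optimal to give each buyer her own block, with supporting value $A_i$ on each item. So $\OPT=bn\,\E[A]$ and every $Z_j$ is distributed as $A$. The rule therefore posts a common price $p$ that does not depend on the sets $M_i$. If $p>V$, the welfare is zero. Otherwise define $c$ and $q$ as above.

Call the first $n'=\min\{n,\lceil(q+1/b)n\rceil\}$ buyers \emph{early}, and let $H$ be the union of the blocks of the remaining buyers. For an early buyer, $M_i$ is her block together with $H$. For any other buyer, it is her block alone.

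A buyer with $A_i<p$ or $A_i=0$ obtains no value, and we let her buy nothing. Any other early buyer is indifferent among all available subsets of $M_i$ of size between $b$ and $\lfloor bA_i/p\rfloor$, where the latter is $\infty$ if $p=0$. We break ties so that she takes as many items of $H$ as possible. Unless she exhausts $H$, she takes $\lfloor bA_i/p\rfloor\ge(b-1)A_i/p$ of them.

Suppose $n'<n$. The sum $\sum_{i\le n'}A_i\one\{A_i\ge p\}$ has mean at least $qnc+n/b$ and variance at most $nV^2$. By Chebyshev's inequality, it exceeds $qnc$ except with probability at most $b^2V^2/n$. When it does, $H$ is exhausted. This is immediate for $p=0$, and for $p>0$ it follows from
\[
\frac{(b-1)\,qnc}{p}=(b-1)(1-q)n\ \ge\ b\Big(1-q-\frac1b\Big)n\ \ge\ |H| .
\]
The remaining buyers then obtain nothing. The early buyers have total expected value $bn'c$. Whether or not $n'<n$, we conclude that
\[
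\frac{W(p)}{bn}\ \le\ 1+\E[A]\Big(\frac1b+\frac1n\Big)+\frac{b^2V^3}{n}.
\]
Letting $n\to\infty$, then $b\to\infty$, and finally $\eta\to0$ shows that the ratio of the rule is at least $\Gx$.
\end{proof}

\end{document}
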